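\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\convD}{\stackrel{d}{\longrightarrow}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spr}{sp}
\allowdisplaybreaks

\begin{document}

\title{Uniform Inference for Changes-in-Changes\\ Beyond the Normal Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
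\maketitle

\begin{abstract}
\noindent
The counterfactual mean of the changes-in-changes model is $\theta_0=E[F_Y^{-1}\circ F_Z(X)]$. Its plug-in estimator is known to be root-$n$ normal when two tail exponents satisfy $b+d<1/2$, whereas $\theta_0$ is finite for all $b+d<1$. We derive the limit distribution over this whole range, for regularly varying tails. Past the threshold, the limit is a functional of Poisson processes which can be neither Gaussian nor stable, and the bootstrap fails. Our main result is a confidence interval whose coverage converges to the nominal level uniformly over the range, including near the threshold, with repeated cross-sections or panel data. It uses no knowledge of the exponents and is equivalent to the normal interval whenever the limit is normal. When $b>0$ and $b+d>1/2$, no estimator improves on the rate $n^{-(1-b-d)}$ under tail bounds alone, and the length of our interval is optimal up to a logarithmic factor.
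\end{abstract}

\noindent\textbf{JEL Classification:} C14, C21, C23.

\medskip
\noindent\textbf{Keywords:} changes-in-changes, limited overlap, uniform inference, subsampling, minimax rates.

\section{Introduction}

In the changes-in-changes model of Athey and Imbens (2006), the mean outcome that the treated group would have had without treatment is $\theta_0=E[F_Y^{-1}\circ F_Z(X)]$. Here $Z$ and $Y$ are the outcomes of the control group before and after the treatment date, and $X$ is the outcome of the treated group before that date. The standard estimator $\wh\theta$ replaces each distribution by its empirical counterpart. This paper develops inference on $\theta_0$, and on the average effect on the treated, that does not require $\wh\theta$ to be root-$n$ consistent or asymptotically normal.

\medskip
Chhor, D'Haultf\oe uille, L'Hour and Mugnier (2026) extended the normal theory to unbounded variables. Suppose that, at distance $u$ from an endpoint of $(0,1)$, the density of $U=F_Z(X)$ behaves like $u^{-b}$ and the quantile function of $Y$ like $u^{-d}$. They prove root-$n$ normality if $b+d<1/2$, and show that the variance in their theorem is infinite otherwise. The parameter, however, is finite for all $b+d<1$, and the remaining range contains very ordinary distributions. With normal outcomes, it is reached once the pre-treatment variance of the treated is twice that of the controls. In their simulations with $b=d=0.4$ and samples of size 10,000, six nominal 95\% intervals have coverage between 14\% and 63\%. Since $b$ and $d$ are unknown, this is a concern even for a researcher who expects to be below the threshold.

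\medskip
Our first contribution is the limit distribution of $\wh\theta$ over the whole range. Normality persists at the threshold, possibly at a slower rate. Beyond it, the error is determined by a few extreme observations, and the limit is an explicit nonlinear functional of Poisson processes. When the treated have the heavier tail ($b>0$), the rate is $n^{-(1-b-d)}$ up to a slowly varying factor. The limit can then have a finite variance although the influence function does not. We also prove that the bootstrap is inconsistent in this case.

\medskip
Our second and main contribution is an estimator of the distribution of $\wh\theta-\theta_0$ that is consistent \emph{uniformly} over these regimes. It compares subsamples of sizes $n/\log n$ and $n/(\log n)^2$ and extrapolates to size $n$. The resulting interval has exact asymptotic coverage, including along sequences that approach the threshold or in which the two tails compete. It needs no density or variance estimate, and it applies to panel data without sample splitting.

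\medskip
Finally, we give lower bounds. Under the tail bounds of Chhor et al.\ (2026), $n^{-(1-b-d)}$ is the minimax rate when $b+d>1/2$. Under those bounds alone, no method can estimate the distribution of $\wh\theta-\theta_0$ uniformly well, so some restriction on the shape of the tails is unavoidable. Under the restriction we use, when poor overlap is the source of the problem, no uniformly valid interval is shorter than ours by more than a logarithmic factor.

\paragraph{Related literature.}
The closest work is Chhor et al.\ (2026), which covers the root-$n$ regime under weaker smoothness conditions than ours. Beare and Kaji (2026a,b) characterize root-$n$ convergence of P--P and integrated quantile processes. Sasaki and Wang (2024) study changes-in-changes effects at extreme quantiles. To our knowledge, no limit theory or inference method was available for $\theta_0$ beyond the threshold.

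Splitting a statistic into a central part and an extreme part, and writing the limit of the latter as a Poisson integral, goes back to Cs\"org\H{o} et al.\ (1986); see Mason and Shorack (1992) for L-statistics. Here the weights on the order statistics are themselves estimated from extremes, which is why the limit need not be stable. Limited overlap also slows down inverse probability weighting (Khan and Tamer, 2010; Ma and Wang, 2020; Avella-Medina, Davis and Samorodnitsky, 2025). For heavy-tailed means, the bootstrap fails (Athreya, 1987) and subsampling can be used instead (Romano and Wolf, 1999).

Subsampling is due to Politis and Romano (1994), and the idea of estimating an unknown rate from several subsample sizes to Bertail, Politis and Romano (1999). Those results concern a fixed distribution, and subsampling can fail uniformly where the limit law changes (Andrews and Guggenberger, 2010; see also Romano and Shaikh, 2012). Showing that it does not fail here is a central part of our proof.

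\paragraph{Notation.}
$F^{-1}$ is the left-continuous inverse of a cdf $F$, and hats denote empirical versions, with $\wh F_Y^{-1}(0)=\min_iY_i$. The index $j=1$ refers to the lower tail and $j=2$ to the upper tail. For a variable $\xi\in[0,1]$, we let $\xi^{[1]}=\xi$ and $\xi^{[2]}=1-\xi$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if also $y\lesssim x$.

\paragraph{Organization.}
Section~\ref{sec:theory} gives the limit theory, the confidence interval, the lower bounds and the extension to panels. Section~\ref{sec:ex} works out two examples. Appendix~\ref{app:main} proves the main results, using lemmas from Appendix~\ref{app:lem}.

\section{Theory}\label{sec:theory}

\subsection{Limit distribution of the plug-in estimator}

We observe $(Y_i)_{i\le n_1}$, $(X_i)_{i\le n_2}$, $(Z_i)_{i\le n_3}$ and $(W_i)_{i\le n_4}$, where $W$ is the outcome of the treated group after treatment. The average effect on the treated is $\tau_0=E[W]-\theta_0$, and we estimate it by
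\[
\wh\tau=\overline W-\wh\theta,\qquad \wh\theta=\frac1{n_2}\sum_{i=1}^{n_2}\wh F_Y^{-1}\big(\wh F_Z(X_i)\big).
\]
Results on $\theta_0$ are obtained by setting $W\equiv0$. Let $N=\min_kn_k$. Fix constants $A\ge1$, $\delta\in(0,1/4)$ and $\rho\in(0,1)$, which the researcher need not know, and let $\omega(u)=A\{\log(1/u)\}^{-\rho}$.

\begin{assumption}[Sampling]\label{a:samp}
The four samples are i.i.d.\ and mutually independent, $F_Y$ and $F_Z$ are continuous, and $\max_kn_k\le AN$.
\end{assumption}

Let $Q=F_Y^{-1}$ and $q=Q'$. Let $K$ and $f$ be the cdf and density of $U=F_Z(X)$. The counterfactual outcome $Q(U)$ has quantile density $\wt q=(Q\circ K^{-1})'$. We put $f_1(u)=f(u)$ and $f_2(u)=f(1-u)$, define $q_j$ and $\wt q_j$ likewise, and let $K_j(u)=\int_0^uf_j$.

\begin{assumption}[Tails]\label{a:tail}~
\begin{enumerate}
\item $K$ and $Q$ are differentiable on $(0,1)$, $f$ and $q$ are positive and locally Lipschitz, and $f(1/2),q(1/2)\in[1/A,A]$.
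\item For $j=1,2$, there are $b_j,d_j\in[-A,A]$ with $\max(b_j,b_j+d_j)\le1-\delta$ such that, for almost all $u\in(0,1/2)$,
\begin{equation}\label{eq:vm}
\Big|\frac{uf_j'(u)}{f_j(u)}+b_j\Big|+\Big|\frac{uq_j'(u)}{q_j(u)}+1+d_j\Big|\le\omega(u).
\end{equation}
\item $E|W-E[W]|^p\le A$ for $1/p=\gamma-\delta$, where
\[
\gamma=\max\{1/2,\gamma_1,\gamma_2,\gamma_3,\gamma_4\},\qquad \gamma_j=b_j+d_j,\qquad \gamma_{j+2}=\frac{d_j}{1-b_j}.
\]
\end{enumerate}
\end{assumption}

Let $\cP$ be the set of distributions satisfying these assumptions. Condition \eqref{eq:vm} is a von Mises condition with a logarithmic remainder. It allows normal, log-normal, exponential, Pareto and Student tails for $Y$. Under \eqref{eq:vm}, $\theta_0$ can be finite only if $b_j\le1$ and $b_j+d_j\le1$. As $\delta$ is arbitrary, only the boundary of that region is left out.

The exponents $\gamma_1,\gamma_2$ govern the noise from the controls, and $\gamma_3,\gamma_4$ the noise from $X$. They satisfy
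\begin{equation}\label{eq:cmp}
\gamma_j-\gamma_{j+2}=b_j(1-\gamma_j)/(1-b_j),
\end{equation}
so the controls dominate when $b_j>0$. Condition (iii) is void for $\theta_0$. For $\tau_0$, it rules out the case where the heavy tails of $W$ are themselves the leading problem. If $b_1,b_2>0$, it holds for suitable constants whenever the tails of $W$ are no heavier than those of $Q(U)$.

\medskip
To define the rate, let $g_j(t)=tf_j(t)q_j(t)$ and $g_{j+2}(t)=t\wt q_j(t)$, and set
\[
V_a(N)=\int_{1/N}^{1/2}g_a(t)^2dt,\qquad V(N)=\sum_{a=1}^4V_a(N),\qquad r_N=\{V(N)/N\}^{1/2}.
\]
The normal approximation uses truncated influence functions. Let $h_N(u)=\int_{1/N}^{1-1/N}(\ind{u\le t}-t)f(t)q(t)\,dt$, and define $\wt h_N$ in the same way with $\wt q$ in place of $fq$. With $\xi=F_Y(Y)$, $\zeta=F_Z(Z)$ and $\upsilon=K(U)$, let
\[
\Sigma_N=\frac1{n_1}\sum_ih_N(\xi_i)-\frac1{n_3}\sum_ih_N(\zeta_i)+\frac1{n_2}\sum_i\wt h_N(\upsilon_i)+\overline W-E[W],\qquad\sigma_N^2=\Var(\Sigma_N).
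\]

The non-normal approximation is driven by the edge of the data. In tail $j$, the controls or the treated run out at rank $t_j=\max\{1/N,K_j^{-1}(1/N)\}$. Let
\[
c_j=t_jK_j(t_j)q_j(t_j),\qquad w_j=\frac{c_j}{c_1+c_2},\qquad \mu_j=\frac1{Nt_j},\qquad \nu_j=\frac1{NK_j(t_j)},
\]
so that $\max(\mu_j,\nu_j)=1$. The estimator matches order statistics of $Y$ and $Z$ through
\[
\pi_1(i)=\lfloor in_3/n_1\rfloor+1,\qquad \pi_2(i)=\lceil in_3/n_1\rceil\quad(i\ge1),\qquad \pi_j(0)=0.
\]
We call a sequence $P_N\in\cP$ \emph{convergent} if $N/n_k\to\lambda_k$ for each $k$, and if $b_j,d_j,w_j,\mu_j,\nu_j$ and each $\pi_j(i)$ converge. We denote these last limits by the same letters. Every sequence has a convergent subsequence. Tail $j$ is \emph{active} if $w_j>0$ in the limit.

Let $\sY_j,\sX_j,\sZ_j$, $j=1,2$, be independent Poisson counting processes on $(0,\infty)$ with rates $1/\lambda_1$, $1/\lambda_2$, $1/\lambda_3$. Let $\sS_j(y)$ be the arrival time of $\sZ_j$ with index $\pi_j(\sY_j(y))$, the zeroth arrival being $0$. Put $\sS_j^\mu(y)=\mu\sS_j(y/\mu)$ and $\sX_j^\nu(z)=\lambda_2\nu\sX_j(z/\nu)$, and let $\sS^0_j$ and $\sX^0_j$ be the identity. For an active tail, define
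\begin{equation}\label{eq:Xi}
\Xi_j=\int_0^\infty\Big\{\sX_j^{\nu_j}\big(\sS_j^{\mu_j}(y)^{1-b_j}\big)-y^{1-b_j}\Big\}\,y^{-1-d_j}\,dy,
\end{equation}
and let $\Xi_j=0$ otherwise.

\begin{theorem}\label{t:lim}
For any sequence $P_N\in\cP$, we have $r_N=N^{\gamma-1+o(1)}$ and $\wh\tau-\tau_0=O_P(r_N)$. Moreover:
\begin{enumerate}
\item If $\gamma\to1/2$, then $\sigma_N\asymp r_N$, $\wh\tau-\tau_0=\Sigma_N+o_P(r_N)$, and $(\wh\tau-\tau_0)/\sigma_N\convD\mathcal N(0,1)$.
\item If the sequence is convergent and $\lim\gamma>1/2$, then $c_1+c_2\asymp r_N$, the integral \eqref{eq:Xi} converges absolutely almost surely, and
\[
\frac{\wh\tau-\tau_0}{c_1+c_2}\convD w_1\Xi_1-w_2\Xi_2 .
\]
The limit has a continuous cdf.
\end{enumerate}
\end{theorem}

Part (i) includes every fixed distribution with $\max_a\gamma_a\le1/2$. For a fixed distribution, part (ii) has three cases. If $b_j<0$, then $\mu_j=0$, only $\sX_j$ matters, and $\Xi_j$ is stable, as for a heavy-tailed mean. If $b_j=0$, all three processes can contribute. If $b_j>0$, then $\nu_j=0$, $\mu_j=1$ and
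\[
\Xi_j=\int_0^\infty\{\sS_j(y)^{1-b_j}-y^{1-b_j}\}\,y^{-1-d_j}\,dy .
\]
In this last case, about $N^{b_j}$ treated observations lie outside the range of the $Z_i$, and all of them are matched with the same extreme $Y_i$. We say that $P$ has \emph{weak overlap} if $\gamma>\max(1/2,\gamma_3,\gamma_4)$. By \eqref{eq:cmp}, every active tail then has $b_j>0$.

\begin{proposition}\label{p:boot}
Fix $P\in\cP$ with weak overlap.
\begin{enumerate}
\item If tail $j$ is active and $d_j\ge0$, then $\Xi_j$ is not Gaussian, and for $s\ge1$, $E|\Xi_j|^s<\infty$ if and only if $sd_j<1$. In particular, $\Xi_j$ is not stable if $0\le d_j<1/2$.
\item The Kolmogorov distance between the nonparametric bootstrap law of $\wh\tau^*-\wh\tau$ and the law of $\wh\tau-\tau_0$ does not tend to zero in probability.
\end{enumerate}
\end{proposition}

\subsection{Consistent estimation of the sampling distribution}

Both the rate and the shape of the limit depend on unknown quantities. We estimate them together by subsampling at two scales.

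\begin{assumption}[Subsample sizes]\label{a:sub}
$L=L_N\to\infty$ and $\log L=o((\log N)^\rho)$. For $e=1,2$, the subsample sizes satisfy $m_k^{(e)}=(1+o(1))n_k/L^e$. For each fixed $i$ and all large $N$, $\pi_1(i)$ and $\pi_2(i)$ are unchanged when $(n_1,n_3)$ is replaced by $(m_1^{(e)},m_3^{(e)})$.
\end{assumption}

The choice $L=\log N$ works for every $\rho$. The last requirement is needed because rounding affects the limit \eqref{eq:Xi}. It holds if the ratio $n_3/n_1$ is preserved, and it can always be met.\footnote{Consider the fractions with denominator at most $N^{1/3}$. They are at least $N^{-2/3}$ apart. If $n_3/n_1$ is one of them, take for $m_1$ a multiple of its denominator and preserve the ratio. Otherwise, round $m_1n_3/n_1$ up or down to an integer $m_3$ such that $m_3/m_1$ lies in the same open gap as $n_3/n_1$.}

Draw subsamples of sizes $m_k^{(e)}$ without replacement and compute the estimator $\wh\tau_e^*$ on them. Let $\wh J_e$ be the cdf of $\wh\tau_e^*-\wh\tau$ given the data. Measure the spread of a cdf by $\spr(J)=\int_{1/2}^{3/4}J^{-1}-\int_{1/4}^{1/2}J^{-1}$, and set
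\[
\wh\varrho=\frac{\spr(\wh J_1)}{\spr(\wh J_2)},\qquad \wh J(x)=\wh J_1(x/\wh\varrho),\qquad
\mathrm{CI}=\big[\wh\tau-\wh J^{-1}(1-\alpha/2),\ \wh\tau-\wh J^{-1}(\alpha/2)\big],
\]
with $\wh\varrho=1$ if either spread is zero. The ratio $\wh\varrho$ measures how the error shrinks from size $N/L^2$ to size $N/L$, and we apply it once more to reach size $N$. Let $J_P$ be the cdf of $\wh\tau-\tau_0$ under $P$.

\begin{theorem}\label{t:ci}
Under Assumption~\ref{a:sub}, for every $\epsilon>0$ and $\alpha\in(0,1)$,
\[
\sup_{P\in\cP}P\big(\|\wh J-J_P\|_\infty>\epsilon\big)\to0,\qquad
\sup_{P\in\cP}\big|P(\tau_0\in\mathrm{CI})-(1-\alpha)\big|\to0 .
\]
Along any sequence in $\cP$, the length of $\mathrm{CI}$ is $O_P(r_N)$ and $1+\log\wh\varrho/\log L=\gamma+o_P(1)$. If $\gamma\to1/2$, the endpoints of $\mathrm{CI}$ are $\wh\tau\pm z_{1-\alpha/2}\sigma_N+o_P(\sigma_N)$, where $z_{1-\alpha/2}$ is the standard normal quantile.
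\end{theorem}

Thus robustness has no first-order cost when the limit is normal. The last step of the proof also shows that $\mathrm{CI}$ is pointwise valid for $\theta_0$ whenever Theorem~1 of Chhor et al.\ (2026) gives a nondegenerate limit, even outside $\cP$.

The subsamples are larger than the customary powers of $N$, and this is what delivers uniformity. The relative weight of two tails with exponents $\gamma_1$ and $\gamma_2$ changes by about $L^{\gamma_1-\gamma_2}$ between the subsample and the sample. Under Assumption~\ref{a:sub}, either this factor tends to one or one of the tails is negligible at both sizes. The same dichotomy applies at the threshold. The theorem is asymptotic, and we do not study the finite-sample choice of $L$.

\subsection{Lower bounds}

Fix $b_j,d_j>0$, $C_Y>0$ and $C_U\ge1$, with $\gamma=\max_j(b_j+d_j)\in(1/2,1)$. Let $\cQ$ be the set of distributions satisfying Assumption~\ref{a:samp}, with $W\equiv0$ and
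\[
|Q(u)|\le C_Yu^{-d_1}(1-u)^{-d_2},\qquad f(u)\le C_Uu^{-b_1}(1-u)^{-b_2}.
\]
These are the tail bounds of Chhor et al.\ (2026), on the other side of their threshold. No smoothness is imposed.

\begin{theorem}\label{t:low}~
\begin{enumerate}
\item $\wh\theta-\theta_0=O_P(N^{\gamma-1})$ uniformly over $\cQ$. For some $c>0$,
\[
\liminf_N\ \inf_{\wt\theta}\ \sup_{P\in\cQ}P\big(|\wt\theta-\theta_0|\ge cN^{\gamma-1}\big)\ge1/4,
\]
where the infimum is over all estimators.
\item For some $c>0$, $\liminf_N\inf_{\wt J}\sup_{P\in\cQ}P(\|\wt J-J_P\|_\infty\ge c)\ge1/4$, where the infimum is over all estimators of $J_P$.
\item Let $P\in\cP$ have weak overlap and satisfy \eqref{eq:vm} with $\omega/2$ in place of $\omega$. Let $\alpha<1/2$. There is $c>0$ such that every interval with asymptotic coverage at least $1-\alpha$ uniformly over $\cP$ satisfies
\[
\liminf_NP\big(\text{length}\ge c\,r_N(\log N)^{-\rho}\big)>0 .
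\]
\end{enumerate}
\end{theorem}

Part (ii), which is in the spirit of Bahadur and Savage (1956), shows that Theorem~\ref{t:ci} cannot hold under tail bounds alone. Part (iii) applies at each such $P$, so $\mathrm{CI}$ adapts to the unknown tails up to the factor $(\log N)^\rho$. We do not claim that this factor is sharp.

\subsection{Panel data applications}

We now allow each unit to be observed at both dates.

\begin{assumption}[Panel data]\label{a:panel}~
\begin{enumerate}
\item $(Y_i,Z_i)_{i\le n_1}$ and $(X_i,W_i)_{i\le n_2}$ are independent i.i.d.\ samples, so that $n_3=n_1$ and $n_4=n_2$. Also, $F_Y$ and $F_Z$ are continuous and $\max_kn_k\le AN$.
\item $\mathrm{Corr}(h(\xi),h(\zeta))\le1-\delta$ for every bounded monotone $h$ with $\Var h(\xi)>0$.
\item For $j,j'\in\{1,2\}$, there is a function $R_{jj'}$, homogeneous of degree one, such that for $s,t\in(0,1/2]$,
\[
\big|P(\xi^{[j]}\le s,\ \zeta^{[j']}\le t)-R_{jj'}(s,t)\big|\le(s\vee t)\,\omega(s\vee t).
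\]
\end{enumerate}
\end{assumption}

Condition (ii) keeps the ranks away from perfect persistence. Condition (iii) asks for the existence of tail copulas and permits tail dependence. Gaussian copulas with correlation bounded away from $\pm1$ satisfy both. The dependence between $X$ and $W$ is unrestricted.

Condition (iii) implies that $R_{jj'}(s,t)\le s\wedge t$ and that $R_{jj'}$ is 1-Lipschitz in each argument. We add pointwise convergence of the $R_{jj'}$ to the definition of a convergent sequence. The processes $\sY_j,\sZ_j$ are now generated by one Poisson collection of control units. Each unit gives at most one point to $(\sY_1,\sY_2)$ and at most one to $(\sZ_1,\sZ_2)$. The mean number of units with a $\sY_j$-point below $s$ and a $\sZ_{j'}$-point below $t$ is $R_{jj'}(s,t)/\lambda_1$.

\begin{theorem}\label{t:panel}
Theorems~\ref{t:lim}--\ref{t:low} hold with Assumption~\ref{a:panel} in place of Assumption~\ref{a:samp}, with the Poisson processes just described and with units drawn as pairs in the subsamples.
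\end{theorem}

Here $\sigma_N^2$ includes the covariance between $h_N(\xi)$ and $h_N(\zeta)$.\footnote{Chhor et al.\ (2026, Section 2.3) instead average two cross-fitted estimators and treat them as independent. A control unit contributes $Y_i$ to one of them and $Z_i$ to the other, so they are in general dependent. Adding their linear expansions shows that the same covariance enters the variance of the average.} The interval accounts for it automatically.

\section{Examples}\label{sec:ex}

\paragraph{Normal outcomes.} Let $Z\sim\mathcal N(0,1)$ and $X\sim\mathcal N(m,s^2)$, and let $Y$ be normal or log-normal. Mills' ratio gives \eqref{eq:vm} with $b_j=1-s^{-2}$, $d_j=0$ and $\rho=1/2$. The limit is therefore normal if $s^2\le2$. If $s^2>2$, there is weak overlap, the rate is $N^{-1/s^2+o(1)}$, and the bootstrap is inconsistent. The interval $\mathrm{CI}$ is valid uniformly over compact sets of $(m,s)\in\mathbb R\times(0,\infty)$.

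\paragraph{The design of Chhor et al.\ (2026).} Let $n_k=N$, $Q(t)=(1-t)^{-d}-1$ and $U\sim\mathrm{Beta}(1,1-b)$, with $b,d>0$. If $b+d=1/2$, then $\sigma_N^2\sim8d^2(1-b)^2\log N/N$, so
\[
\sqrt{N/\log N}\,(\wh\theta-\theta_0)\convD\mathcal N\big(0,\,8d^2(1-b)^2\big).
\]
If $1/2<b+d<1$, only the upper tail is active, $c_2=dN^{b+d-1}$, and
\[
N^{1-b-d}(\wh\theta-\theta_0)\convD d\int_0^\infty\big\{\Gamma_{\sY(y)}^{1-b}-y^{1-b}\big\}y^{-1-d}\,dy .
\]
Here $\sY$ is a unit-rate Poisson process and $0=\Gamma_0<\Gamma_1<\cdots$ are the arrival times of an independent one. Since $E[\Gamma_{\sY(y)}]=y$, Jensen's inequality shows that the limit has a negative mean. The estimator thus has a downward asymptotic bias of the same order as its spread. For $b=d=0.3$ and $b=d=0.4$, the rates are $N^{-0.4}$ and $N^{-0.2}$, so a tenfold increase in $N$ multiplies the spread by $0.40$ and $0.63$. This is in line with their Table~1, where the mean lengths of the percentile bootstrap intervals are multiplied by $0.42$ and $0.63$ between $N=1{,}000$ and $N=10{,}000$.

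\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, D. W. K. and P. Guggenberger (2010). Asymptotic size and a problem with subsampling and with the $m$ out of $n$ bootstrap. \emph{Econometric Theory} 26, 426--468.
\item Athey, S. and G. W. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74, 431--497.
\item Athreya, K. B. (1987). Bootstrap of the mean in the infinite variance case. \emph{Ann. Statist.} 15, 724--731.
\item Avella-Medina, M., R. Davis and G. Samorodnitsky (2025). Estimating quantile treatments without strict overlap. arXiv:2506.18215.
\item Bahadur, R. R. and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\item Beare, B. K. and T. Kaji (2026a). Convergence in distribution of the P--P process in $L^1[0,1]$. arXiv:2601.18390.
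\item Beare, B. K. and T. Kaji (2026b). The integrated quantile process under heavy tails. arXiv:2612.17959.
\item Bertail, P., D. N. Politis and J. P. Romano (1999). On subsampling estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} 94, 569--579.
\item Chhor, J., X. D'Haultf\oe uille, J. L'Hour and M. Mugnier (2026). Asymptotic properties of empirical quantile-based estimators. arXiv:2607.00219.
\item Cs\"org\H{o}, M., S. Cs\"org\H{o}, L. Horv\'ath and D. M. Mason (1986). Normal and stable convergence of integral functions of the empirical distribution function. \emph{Ann. Probab.} 14, 86--118.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Khan, S. and E. Tamer (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.
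\item Ma, X. and J. Wang (2020). Robust inference using inverse probability weighting. \emph{J. Amer. Statist. Assoc.} 115, 1851--1860.
\item Mason, D. M. and G. R. Shorack (1992). Necessary and sufficient conditions for asymptotic normality of L-statistics. \emph{Ann. Probab.} 20, 1779--1804.
\item Politis, D. N. and J. P. Romano (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.
\item Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.
\item Romano, J. P. and A. M. Shaikh (2012). On the uniform asymptotic validity of subsampling and the bootstrap. \emph{Ann. Statist.} 40, 2798--2822.
\item Romano, J. P. and M. Wolf (1999). Subsampling inference for the mean in the heavy-tailed case. \emph{Metrika} 50, 55--69.
\item Sasaki, Y. and Y. Wang (2024). Extreme changes in changes. \emph{J. Bus. Econom. Statist.} 42, 812--824.
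\item von Bahr, B. and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.
\end{list}
\end{small}

\appendix

\section{Proofs of the main results}\label{app:main}

The proofs of the theorems treat cross-sections and panels together, so they also prove Theorem~\ref{t:panel}. Unless stated otherwise, constants depend only on $(A,\delta,\rho)$ and on the number $B$ below. In the proof of Theorem~\ref{t:lim}, $N$ can be any real number with $n_k/N\in[1/2,2A]$. This will let us apply it to subsamples.

Let $G_j$, $H_j$ and $\wh K_j$ be the empirical cdfs of the $\xi_i^{[j]}$, $\zeta_i^{[j]}$ and $U_i^{[j]}$. If $n_1G_j(v)=i<n_1$, let $S_j(v)=\zeta^{[j]}_{(\pi_j(i))}$, with $\zeta^{[j]}_{(0)}=0$. If $G_j(v)=1$, let $S_j(v)=1$. Lemma~\ref{l:rep} gives the exact representation
\begin{equation}\label{eq:rep}
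\wh\tau-\tau_0=\overline W-E[W]+I_1-I_2,\qquad I_j=\int_0^{1/2}\{\wh K_j(S_j(v))-K_j(v)\}q_j(v)\,dv .
\end{equation}
For $B\ge1$, let $\cE$ be the event that $n_1\xi^{[j]}_{(i)}/i$ and $n_3\zeta^{[j]}_{(i)}/i$ lie in $[1/B,B]$ for all $i$ and $j$. By Lemma~\ref{l:emp}, its probability is arbitrarily close to one for large $B$. Bounds on $\cE$ thus suffice for statements in probability. Finally, let
\[
\chi_j(t)=tK_j(t)q_j(t),\qquad \chi_{j+2}=\chi_j\circ K_j^{-1}.
\]
The term \emph{regular} is defined before Lemma~\ref{l:reg}.

\subsection{Proof of Theorem~\ref{t:lim}}

By a subsequence argument, we may assume that the sequence is convergent. Lemma~\ref{l:reg} gives
\begin{equation}\label{eq:Vorder}
V_a(N)=N^{(2\gamma_a-1)_+}\exp\{O(\log^{1-\rho}N)\},
\end{equation}
hence $r_N=N^{\gamma-1+o(1)}$. Also $V(N)\gtrsim1$. Integrating $g_a^2$ over $[1/N,2/N]$ shows that $\chi_a(1/N)\lesssim r_N$, so $c_j\lesssim r_N$.

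\paragraph{First step: linearization away from the edge.}
Let
\[
D_j(v)=f_j(v)\{G_j(v)-H_j(v)\}+\wh K_j(v)-K_j(v).
\]
Drop the index $j$, take $v\in[2B/N,1/2]$, and write $S=S(v)$. Then $\wh K(S)-K(v)-D(v)$ equals
\[
\big\{K(S)-K(v)-f(v)(G-H)(v)\big\}+\big\{(\wh K-K)(S)-(\wh K-K)(v)\big\}.
\]
On $\cE$, Lemma~\ref{l:emp} shows that all points between $v$ and $S$ are of order $v$ and bounded away from one. At these points, $f\lesssim f(v)$ and $|f'|\lesssim f(v)/v$. By Taylor's formula and Lemma~\ref{l:emp}, the first bracket has $L^1$ norm $\lesssim f(v)(v/N)^{1/2}(Nv)^{-1/6}$ on $\cE$.

Given the controls, the second bracket is centered with variance at most $|K(S)-K(v)|/n_2$. Moreover, $E[\mathbf 1_\cE|K(S)-K(v)|]\lesssim f(v)(v/N)^{1/2}\asymp K(v)(Nv)^{-1/2}$. Therefore,
\[
E\big[\mathbf 1_\cE|\wh K(S)-K(v)-D(v)|\big]\lesssim N^{-1/2}(Nv)^{-1/6}\{v^{1/2}f(v)+K(v)^{1/2}\}.
\]
We have $\int_{t_j}^{1/2}(vfq)^2dv\le V_j(N)$. The substitution $t=K(v)$ gives $\int_{t_j}^{1/2}vKq^2dv\lesssim V_{j+2}(N)+1$. Finally, $\int_{xt_j}^{1/2}(Nv)^{-1/3}dv/v\le3x^{-1/3}$. By the Cauchy--Schwarz inequality, for $x\ge2B$,
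\begin{equation}\label{eq:bulk}
E\Big[\mathbf 1_\cE\int_{xt_j}^{1/2}|\wh K_j\circ S_j-K_j-D_j|\,q_j\Big]\lesssim r_Nx^{-1/6}.
\end{equation}

\paragraph{Second step: a bound at the edge.}
On $\cE$ we have $S_j(v)\lesssim v$, so $E[\mathbf 1_\cE\wh K_j(S_j(v))]\lesssim K_j(v)$. Each of the two terms $f_j(G_j-H_j)$ and $\wh K_j-K_j$ in $D_j$ also has $L^1$ norm $\lesssim K_j(v)$. By Lemma~\ref{l:reg}(ii), for $yt_j\le1/2$,
\begin{equation}\label{eq:edge}
E\int_0^{yt_j}\Big\{\mathbf 1_\cE|\wh K_j\circ S_j-K_j|+f_j|G_j-H_j|+|\wh K_j-K_j|\Big\}q_j\lesssim\chi_j(yt_j).
\end{equation}
The right side is $O(c_j)$ for fixed $y$, and it is $\lesssim y^{\delta/2}c_j$ for $y\le1$.

\paragraph{Third step: the case $\gamma\to1/2$.}
For fixed $x>1$, since $\limsup\gamma_a\le1/2$,
\[
V_a(N)\ge(1+o(1))\frac{g_a(1/N)^2}N\int_1^xy^{-2\gamma_a}dy\ge(1+o(1))\frac{g_a(1/N)^2}N\log x .
\]
As $x$ is arbitrary, $g_a(1/N)=o(Nr_N)$, and so $c_j=o(r_N)$. Apply \eqref{eq:bulk} and \eqref{eq:edge}, letting first $N\to\infty$ and then $x\to\infty$. Since $D_2(v)=-D_1(1-v)$ almost everywhere, this gives
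\[
I_1-I_2=\int_0^1D_1q+o_P(r_N).
\]
By \eqref{eq:edge} with $y=1$, we may restrict the first term of $D_1$ to $v\in[1/N,1-1/N]$ and the second to $K(v)\in[1/N,1-1/N]$. Hence $\wh\tau-\tau_0=\Sigma_N+o_P(r_N)$.

For large $N$, $W$ has a bounded centered moment of a fixed order above two. Lemma~\ref{l:hardy} then gives $\sigma_N\lesssim r_N$. In the other direction, the controls contribute $\gtrsim\{V_1(N)+V_2(N)\}/N\gtrsim1/N$ to $\sigma_N^2$. In the panel case, this uses Assumption~\ref{a:panel}(ii) and the monotonicity of $h_N$. The treated contribute $\gtrsim(\|\wt h_N\|_2-C)_+^2/N$. Thus $\sigma_N\asymp r_N$.

It remains to check Lindeberg's condition. We have $\|h_N\|_\infty+\|\wt h_N\|_\infty\le\sum_a\int_{1/N}^{1/2}g_a(t)\,dt/t$. For fixed $x$, the integral over $[1/N,x/N]$ is $O(g_a(1/N))=o(Nr_N)$. The rest is at most $Nr_Nx^{-1/2}$, by the Cauchy--Schwarz inequality. These summands are therefore uniformly $o(N\sigma_N)$. The summands $W_i-E[W]$ satisfy Lyapunov's condition, as $\sigma_N\gtrsim N^{-1/2}$. This proves (i).

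\paragraph{Fourth step: the case $\lim\gamma>1/2$.}
Constants may now depend on the limits of the $\gamma_a$. If $\lim\gamma_a\le1/2$, then $V_a(N)=o(V(N))$ by \eqref{eq:Vorder}. If $\lim\gamma_a>1/2$, Lemma~\ref{l:reg}(i) gives $V_a(N)\asymp N\chi_a(1/N)^2$ and $V_a(N/x)\lesssim x^{-c}V_a(N)$ for some $c>0$. In particular, $r_N\asymp c_1+c_2$. Since $xt_j\ge x/N$ and $K_j(xt_j)\gtrsim x^{\delta/2}/N$, Lemma~\ref{l:hardy} yields, for some $c'>0$,
\[
\Var\Big(\int_{xt_j}^{1/2}D_jq_j\Big)\lesssim(x^{-c'}+o(1))\,r_N^2 .
\]
For $1\le s\le2$, a sum of $n$ centered i.i.d.\ variables has $s$th absolute moment at most $2n$ times that of one term (von Bahr and Esseen, 1965). Thus $\overline W-E[W]=O_P(N^{-1/2}+N^{1/p-1})=o_P(r_N)$. Let $I_j(x)$ be the part of $I_j$ over $(0,xt_j)$. Together with \eqref{eq:bulk}, we obtain, for every $\epsilon>0$,
\begin{equation}\label{eq:approx}
\lim_{x\to\infty}\limsup_NP\big(|\wh\tau-\tau_0-I_1(x)+I_2(x)|>\epsilon r_N\big)=0 .
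\end{equation}
For an inactive tail, $I_j(x)=o_P(r_N)$ by \eqref{eq:edge}. For an active tail, write
\[
\frac{I_j(x)}{c_j}=\int_0^x\frac{\wh K_j(S_j(yt_j))-K_j(yt_j)}{K_j(t_j)}\,\frac{q_j(yt_j)}{q_j(t_j)}\,dy .
\]

The point process of $n$ i.i.d.\ points converges to a Poisson process when $n$ times their law converges vaguely (Resnick, 1987, Proposition 3.21). Hence the points $N\xi_i^{[j]}$, $N\zeta_i^{[j]}$ and $N\upsilon_i^{[j]}$, $j=1,2$, converge jointly to those of $\sY_j$, $\sZ_j$ and $\sX_j$. In the panel case this uses Assumption~\ref{a:panel}(iii). It follows that, jointly,
\[
\frac{S_j(yt_j)}{t_j}\convD\sS_j^{\mu_j}(y),\qquad
\frac{\wh K_j\big(K_j^{-1}(zK_j(t_j))\big)}{K_j(t_j)}\convD\sX_j^{\nu_j}(z),
\]
as nondecreasing functions of $y$ and $z$, with convergence at continuity points. When $\mu_j=0$, the first limit comes from Lemma~\ref{l:emp}(iii). When $\nu_j=0$, the second comes from Chebyshev's inequality. Also, $K_j(yt_j)/K_j(t_j)\to y^{1-b_j}$ and $q_j(yt_j)/q_j(t_j)\to y^{-1-d_j}$, locally uniformly on $(0,\infty)$.

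Since $\sX_j$ is independent of $\sS_j$, the function $\sX_j^{\nu_j}$ is almost surely continuous at $\sS_j^{\mu_j}(y)^{1-b_j}$ for almost all $y$. By monotonicity, the integrands are bounded on $[\epsilon,x]$. The continuous mapping theorem thus applies to the integrals over $[\epsilon,x]$. The part over $(0,\epsilon)$ is controlled by \eqref{eq:edge}.

We next check that \eqref{eq:Xi} converges absolutely. Since $\max(\mu_j,\nu_j)=1$, its integrand equals $-y^{-\gamma_j}$ near zero, which is integrable. At infinity, we have $\sS_j(y)=y+O(y^{1/2+\epsilon})$ and $\lambda_2\sX_j(z)=z+O(z^{1/2+\epsilon})$ almost surely, for all $\epsilon>0$. The integrand is then
\[
O\big(\ind{\mu_j>0}\,y^{-1/2-\gamma_j+\epsilon}+\ind{\nu_j>0}\,y^{(1-b_j)/2-1-d_j+\epsilon}\big).
\]
If $\mu_j>0$, then $r_N\asymp c_j\asymp\chi_j(1/N)$, which forces $\gamma_j=\gamma>1/2$ in the limit. If $\nu_j>0$, the same argument gives $\gamma_{j+2}=\gamma>1/2$. Both terms are therefore integrable. Letting $\epsilon\to0$ and $x\to\infty$, and using \eqref{eq:approx}, proves the convergence in (ii).

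\paragraph{Fifth step: the limit has no atom.}
We apply Lemma~\ref{l:atom} to $\Xi=w_1\Xi_1-w_2\Xi_2$. Suppose first that some active tail has $\nu_j>0$. Adding a point to $\sX_j$ strictly increases $\Xi_j$, because $\sS_j^{\mu_j}(y)\to\infty$, and leaves the other tail unchanged. We take for $B_m$ the points of $\sX_j$ in $[2^m,2^{m+1})$.

Otherwise, every active tail has $\nu_j=0$ and $\mu_j=1$. Fix one of them. With cross-sections, adding a point to $\sY_j$ strictly increases $\Xi_j$, because $\pi_j$ is nondecreasing and unbounded. We take for $B_m$ the points of $\sY_j$ in $[2^m,2^{m+1})$.

With a panel, Assumption~\ref{a:panel}(ii) applied to tail indicators gives $R_{jj}(1,1)\le1-\delta$. Let $\epsilon=\delta/4$ and $M=\epsilon^{-m}$. Let $B_m$ consist of the units with a $\sY_j$-point $y_0\in(\epsilon M,M]$ and no $\sZ_j$-point below $(1+\epsilon)M$. Its intensity is at least
\[
\{M-\epsilon M-R_{jj}(M,(1+\epsilon)M)\}/\lambda_1\ge\delta M/(2\lambda_1).
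\]
With probability tending to one, $\sZ_j((1+\epsilon)M)\ge\sY_j(M)+2$. On this event, add a unit from $B_m$, and recall that $\pi_1(i)=i+1$ and $\pi_2(i)=i$ for $i\ge1$. For $y<y_0$, $\sS_j(y)$ is unchanged. For $y\ge y_0$, the index $\pi_j(\sY_j(y))$ rises by at least one while $\sZ_j$ gains at most one point, so $\sS_j(y)$ does not decrease. For $y\in[y_0,M]$, the new $\sZ_j$-point plays no role and $\sS_j(y)$ strictly increases. Thus $\Xi_j$ strictly increases. If the unit has a $\sZ$-point in the other tail, this can only decrease the other integral, which enters $\Xi$ with the opposite sign. Hence $\Xi$ changes, and Lemma~\ref{l:atom} applies. \hfill$\square$

\subsection{Proof of Proposition~\ref{p:boot}}

(i) Drop the index $j$. Given $\sY(y)$, $\sS(y)$ is a sum of $\pi(\sY(y))$ independent exponential variables with mean $\lambda_3$. Hence $\|\sS(y)-y\|_s\lesssim y^{1/2}$ for $y\ge1$. For $y\le1$, $\|\sS(y)^{1-b}\|_s\lesssim y^{1/s}$, because $\sS(y)=0$ unless $\sY(y)\ge1$. Using $|x^{1-b}-y^{1-b}|\le y^{-b}|x-y|$ and Minkowski's inequality,
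\[
\|\Xi\|_s\lesssim\int_0^1(y^{1/s}+y^{1-b})y^{-1-d}dy+\int_1^\infty y^{-1/2-b-d}dy,
\]
which is finite if $sd<1$.

Let $y_1<y_2$ be the first two arrivals of $\sY$, and condition on everything except $y_1$. Then $y_1$ is uniform on $(0,y_2)$ and
\[
\Xi=\text{constant}+\sS(y_1)^{1-b}\int_{y_1}^{y_2}y^{-1-d}dy,
\]
where $\sS(y_1)$, the $\pi(1)$th arrival of $\sZ$, is fixed by the conditioning. If $d>0$, this gives $E|\Xi|^{1/d}=\infty$. If $d=0$, it gives $E[e^\Xi]=\infty$. So $\Xi$ is not Gaussian. A non-Gaussian stable law has infinite variance, which proves the last claim.

(ii) Suppose that the distance tends to zero. Take a convergent subsequence and an active tail $j$. By Theorem~\ref{t:lim}, there is $C$ such that, with probability tending to one, the bootstrap probability of $|\wh\tau^*-\wh\tau|>Cr_N$ is at most $1/10$.

Form a second data set by halving the smallest $\xi_i^{[j]}$, and let $\wh\tau'$ be its estimator. Its law has density at most 2 with respect to that of the original data, so the same bootstrap bound holds for it. Use the same resampling indices for both data sets. With probability $(1-1/n_1)^{n_1}\ge1/4>2/10$, the modified observation is not drawn and the two bootstrap estimators coincide. Hence $|\wh\tau'-\wh\tau|\le2Cr_N$ with probability tending to one.

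On the other hand, \eqref{eq:rep} and the fourth step above give
\[
\frac{|\wh\tau'-\wh\tau|}{c_j}\convD\sS_j(y_1)^{1-b_j}\int_{y_1/2}^{y_1}y^{-1-d_j}dy .
\]
The first factor is unbounded and independent of $y_1$. As $c_j\asymp r_N$, this is a contradiction. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:ci}}

It suffices to show that every sequence $P_N\in\cP$ has a subsequence along which the conclusions hold. We pass to subsequences freely, starting with a convergent one. Let $\ell=\log L$ and $N_e=N/L^e$. Let $\wh\tau_e$ be the estimator based on samples of sizes $m_k^{(e)}$ from $P_N$, with $\wh\tau_0=\wh\tau$. The main task is to find $s_N\asymp r_N$ and a continuous cdf $F$ such that
\begin{equation}\label{eq:three}
\frac{\wh\tau_e-\tau_0}{L^{e(1-\gamma)}s_N}\convD F,\qquad e=0,1,2,
\end{equation}
where $\gamma=\gamma(P_N)$ is the exponent of $P_N$ itself.

\paragraph{First step: a dichotomy.}
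Let $\varphi$ be regular with index $\kappa=\kappa_N$. Since $\ell=o(\log^\rho N)$, Lemma~\ref{l:reg}(i) gives, for each fixed $M$,
\begin{equation}\label{eq:loc}
\varphi(s/N)=(1+o(1))\,s^\kappa\varphi(1/N)\qquad\text{uniformly in }s\in[1,L^M].
\end{equation}
If $\kappa\ell\to0$, the three values $\varphi(1/N_e)$ are thus asymptotically equivalent. If $|\kappa|\ell\gtrsim1$, then $|\kappa|\log N$ dominates $\log^{1-\rho}N$. By Lemma~\ref{l:reg}(i), all three values then tend to $0$ if $\kappa>0$, and to $\infty$ if $\kappa<0$. In every case, along a subsequence, they have a common limit in $[0,\infty]$.

\paragraph{Second step: proof of \eqref{eq:three} when $\lim\gamma>1/2$.}
At $t=1/N$, we have $\mu_j=\min\{1,t/K_j^{-1}(t)\}$, $\nu_j=\min\{1,t/K_j(t)\}$ and $c_j=\max\{\chi_j(t),\chi_{j+2}(t)\}$. Apply the dichotomy to $t/K_j^{-1}(t)$, to $t/K_j(t)$ and to all the ratios $\chi_a/\chi_{a'}$. It shows that $\mu_j$, $\nu_j$ and $w_j$ have the same limits at the three scales. By Assumption~\ref{a:sub}, so do $\lambda_k$ and $\pi_j$. The limit law in Theorem~\ref{t:lim}(ii) is therefore the same for $e=0,1,2$.

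Choose $a^*$ with $\gamma_{a^*}=\gamma$. If $(\gamma-\gamma_a)\ell\to0$, then $\chi_a(1/N_e)\sim L^{e(1-\gamma)}\chi_a(1/N)$ by \eqref{eq:loc}. Otherwise, $\chi_a/\chi_{a^*}\to0$ at all three scales. This proves \eqref{eq:three} with $s_N=c_1+c_2$.

\paragraph{Third step: proof of \eqref{eq:three} when $\gamma\to1/2$.}
Let $\kappa=2\gamma-1\ge0$. For cross-sections and panels respectively, define
\begin{align*}
\cV(n)&=(\lambda_1+\lambda_3)\Var h_n(\xi)+\lambda_2\Var\wt h_n(\upsilon)+\lambda_4\Var W,\\
\cV(n)&=\lambda_1\Var\{h_n(\xi)-h_n(\zeta)\}+\lambda_2\Var\{\wt h_n(\upsilon)+W\}.
\end{align*}
By Theorem~\ref{t:lim}(i), $\cV(N_e)\asymp V(N_e)$, and $\wh\tau_e-\tau_0$ is asymptotically normal with variance $\cV(N_e)/N_e$. So \eqref{eq:three} holds with $s_N=\sigma_N$ once we show that
\begin{equation}\label{eq:Vscale}
\cV(N_e)\sim L^{-e\kappa}\cV(N).
\end{equation}
Almost everywhere,
\[
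h_n(u)=\sum_{j=1}^2(-1)^{j+1}\int_{1/n}^{1/2}\big(\ind{u^{[j]}\le t}-t\big)g_j(t)\frac{dt}t ,
\]
and the same holds for $\wt h_n$ with $g_{j+2}$. By Lemma~\ref{l:hardy}, deleting a set $T$ from the integral involving $g_a$ changes $\cV^{1/2}$ by $\lesssim(\int_Tg_a^2)^{1/2}$.

\emph{Case 1: $\kappa\ell\to0$.} Let $T_i=[L^{2i}/N,L^{2i+2}/N]$. Since $1-2\gamma_a\ge-\kappa$, \eqref{eq:loc} gives $\int_{T_i}g_a^2\ge(1+o(1))\int_{T_0}g_a^2$ for each fixed $i$. Summing over arbitrarily many $i$ shows that $\int_{T_0}g_a^2=o(V(N))$. Hence $\cV(N_e)\sim\cV(N)$, which is \eqref{eq:Vscale}.

\emph{Case 2: $\kappa\ell\ge c>0$.} Assume that each $(\gamma-\gamma_a)\ell$ converges in $[0,\infty]$, and let $\mathcal I$ be the set of $a$ for which the limit is zero. Let $n$ be any of the $N_e$. Since $\log N/\ell$ dominates $\log^{1-\rho}N$, \eqref{eq:Vorder} implies three facts: $V(n)\to\infty$; $V_a(n)=o(V(n))$ for $a\notin\mathcal I$; and $V_a(\sqrt n)=o(V(n))$ for all $a$.

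For $a\in\mathcal I$ and $t\in[1/n,n^{-1/2}]$, the derivative of $\log\{tg_a(t)^2\}$ with respect to $\log t$ is $-\kappa+o(1/\ell)\le-\kappa/2$. Thus, for fixed $M$,
\[
\int_{L^M/n}^{n^{-1/2}}g_a^2\le L^{-M\kappa/2}V_a(n)\le \exp(-Mc/2)V_a(n).
\]
Up to a relative error $O(\exp(-Mc/4))+o(1)$, we may therefore compute $\cV(n)$ without $W$, keeping only $a\in\mathcal I$ and $t\in[1/n,L^M/n]$. What remains is a linear combination, with coefficients not depending on $e$, of finitely many terms
\begin{equation}\label{eq:quad}
\iint_{[1/n,L^M/n]^2}C(s,t)\,g_a(s)g_{a'}(t)\,\frac{ds}s\frac{dt}t,\qquad a,a'\in\mathcal I .
\end{equation}
Here $C(s,t)$ is $s\wedge t-st$, or $-st$, or $P(\xi^{[j]}\le s,\zeta^{[j']}\le t)-st$. In each case $C=R+\Delta$, where $R$ is homogeneous of degree one, $0\le R\le s\wedge t$, and
\[
|\Delta(s,t)|\lesssim\min\{s\wedge t,\ (s\vee t)\omega(s\vee t)\}\le\omega(s\vee t)^{1/4}\sqrt{st}\,\Big(\frac{s\wedge t}{s\vee t}\Big)^{1/4}.
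\]
By Young's convolution inequality in the variable $\log t$,
\[
\iint_{[1/n,1/2]^2}\Big(\frac{s\wedge t}{s\vee t}\Big)^{1/4}\sqrt s\,g_a(s)\sqrt t\,g_{a'}(t)\frac{ds}s\frac{dt}t\le8V(n).
\]
So $\Delta$ contributes $o(V(n))$ to \eqref{eq:quad}, and $R$ contributes $O(V(n))$. In the latter contribution for $n=N_e$, substitute $(s,t)=L^e(s',t')$. The kernel $R$ is multiplied by $L^e$. By \eqref{eq:loc} and the definition of $\mathcal I$, each of $g_a$ and $g_{a'}$ is multiplied by $(1+o(1))L^{-e\gamma}$. This contribution is thus $(1+o(1))L^{-e\kappa}$ times its value at $n=N$. Since $\cV(n)\asymp V(n)$, letting $N\to\infty$ and then $M\to\infty$ proves \eqref{eq:Vscale}.

\paragraph{Fourth step: conclusion.}
For $e=1,2$, consider the fraction of subsamples with $\wh\tau_e^*-\tau_0\le xL^{e(1-\gamma)}s_N$. By \eqref{eq:three}, its mean tends to $F(x)$. As in Hoeffding (1963), it is an average, over permutations within samples, of means of $\min_k\lfloor n_k/m_k^{(e)}\rfloor$ independent indicators. Its variance therefore tends to zero. Since $1-\gamma\gtrsim1$, we also have $\wh\tau-\tau_0=o_P(L^{1-\gamma}s_N)$. Hence $\wh J_e(xL^{e(1-\gamma)}s_N)\to F(x)$ in probability for every $x$.

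The functional $\spr$ is scale equivariant, continuous under weak convergence, and positive at $F$. Thus $\wh\varrho=L^{\gamma-1}(1+o_P(1))$ and $\wh J(xs_N)\to F(x)$ in probability. We also have $J_{P_N}(xs_N)\to F(x)$. As $F$ is continuous, both convergences are uniform in $x$, which proves the first claim.

Moreover, $F(\wh J^{-1}(u)/s_N)\to u$ in probability for $u\in(0,1)$, and $F((\wh\tau-\tau_0)/s_N)$ is asymptotically uniform on $[0,1]$. The coverage therefore tends to $1-\alpha$, and the length is $O_P(s_N)$. When $\gamma\to1/2$, $F$ is the standard normal cdf and $s_N=\sigma_N$, which gives the endpoints. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:low}}

In parts (i) and (ii), constants may depend on those defining $\cQ$.

\paragraph{Upper bound.}
Lemmas~\ref{l:rep} and \ref{l:emp} require no smoothness. On $\cE$ we have $S_j(v)\lesssim v$, so $E[\mathbf 1_\cE|\wh K_j(S_j(v))-K_j(v)|]\lesssim v^{1-b_j}$ for $v\le1/2$. For $v\ge2B/N$, the same expectation is
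\[
\lesssim v^{-b_j}(v/N)^{1/2}+(v^{1-b_j}/N)^{1/2}\lesssim v^{-b_j}(v/N)^{1/2}.
\]
The measure $dQ$ gives mass $\lesssim2^{id_j}$ to the block $[2^{-i-1},2^{-i}]$ of tail $j$. Since $1/2<\gamma<1$,
\[
E[\mathbf 1_\cE|\wh\theta-\theta_0|]\lesssim\sum_{i\ge1}2^{i\gamma}\min\{2^{-i},2^{-i/2}N^{-1/2}\}\lesssim N^{\gamma-1}.
\]

\paragraph{Lower bounds in (i) and (ii).}
Assume that $\gamma=b_1+d_1$, the other case being symmetric. Let $Z$ be uniform, $X\sim\mathrm{Beta}(1-b_1,1-b_2)$, and all variables independent. For $t=\epsilon/N$, let $P_0$ and $P_1$ correspond to
\[
Q_0(u)=\tfrac12C_Y\{(1-u)^{-d_2}-u^{-d_1}\},\qquad Q_1(u)=Q_0(u)-\tfrac12C_Y(u^{-d_1}-t^{-d_1})_+ .
\]
Both belong to $\cQ$, and their values of $\theta_0$ differ by $h\asymp(\epsilon/N)^{1-\gamma}$. Generate both data sets from the same $(\xi_i,Z_i,X_i)$. They coincide unless some $\xi_i<t$, an event of probability at most $A\epsilon$. Any estimator therefore errs by at least $h/2$, under $P_0$ or under $P_1$, with probability at least $(1-A\epsilon)/2$. Taking $\epsilon\le1/(2A)$ proves (i).

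The same coupling shows that $J_{P_1}$ is within $A\epsilon$, in the supremum norm, of a translate of $J_{P_0}$ by $h$. By the upper bound, $J_{P_0}$ gives mass at least $1/2$ to an interval of length $O(N^{\gamma-1})$. Some interval of length $h$ thus has mass $\gtrsim\epsilon^{1-\gamma}$. Hence $\|J_{P_0}-J_{P_1}\|_\infty\ge c'\epsilon^{1-\gamma}-A\epsilon$, with $c'>0$ not depending on $\epsilon$. This is positive for small $\epsilon$, and the two-point argument gives (ii).

\paragraph{Proof of (iii).}
Under weak overlap, $r_N\asymp\max_{j\le2}\chi_j(1/N)$. Let $j$ attain the maximum, and put $t=\epsilon/N$ and $\kappa=\omega(t/2)/2$. Define $P'$ by multiplying $q_j(u)$ by $\{\min(2,t/u)\}^\kappa$ for $u<t$. Leave unchanged the rest of $Q$ and the joint law of $(\xi,Z,X,W)$. The left side of \eqref{eq:vm} changes only on $(t/2,t)$, and by at most $\omega(u)/2$. So $P'\in\cP$. The two values of $\tau_0$ differ by at least
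\[
(2^\kappa-1)\int_0^{t/2}K_jq_j\ge c\,r_N(\log N)^{-\rho},
\]
where $c>0$ depends on $\epsilon$ and $P$. The data can again be coupled to coincide with probability at least $1-A\epsilon$. Under $P$, a uniformly valid interval then contains both values with probability at least $1-2\alpha-A\epsilon-o(1)$. This is bounded away from zero for small $\epsilon$. \hfill$\square$

\section{Technical lemmas}\label{app:lem}

A positive, locally Lipschitz function $\varphi$ on $(0,1/2]$ is \emph{regular with index $\kappa$} if $|\kappa|+|\log\varphi(1/2)|\lesssim1$ and $|t\varphi'(t)/\varphi(t)-\kappa|\lesssim\omega(t)$ almost everywhere. Products and ratios of regular functions are regular. Parts (i) and (ii) below are uniform versions of the classical bounds of Potter and Karamata.

\begin{lemma}\label{l:reg}
Let $\varphi$ be regular with index $\kappa$.
\begin{enumerate}
\item $\varphi(t)=t^\kappa\exp\{O(\log^{1-\rho}(1/t))\}$, and $\varphi(st)/\varphi(t)=s^\kappa\exp\{O(\omega(t\vee st)|\log s|)\}$ for $t,st\le1/2$. For each $\epsilon>0$ and all $s\le1$, $C_\epsilon^{-1}s^{\kappa+\epsilon}\le\varphi(st)/\varphi(t)\le C_\epsilon s^{\kappa-\epsilon}$.
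\item If $1+\kappa\gtrsim1$, then $\int_0^t\varphi\asymp t\varphi(t)$, and this integral is regular with index $1+\kappa$.
\item Under Assumption~\ref{a:tail}, $K_j$, $K_j^{-1}$, $g_a$ and $\chi_a$ are regular with indices $1-b_j$, $1/(1-b_j)$, $-\gamma_a$ and $1-\gamma_a\gtrsim1$. Moreover, $\chi_a(t)\asymp tg_a(t)$, and $c_j=\max\{\chi_j(1/N),\chi_{j+2}(1/N)\}$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate the bound on $\varphi'/\varphi$. For the last claim in (i), note that the error term is below $\epsilon$ outside a compact subset of $(0,1/2]$.

For (ii), write $\int_0^t\varphi=t\varphi(t)\int_0^1\{\varphi(st)/\varphi(t)\}ds$. The integrand lies between $s^{\kappa+C\omega(t)}$ and $s^{\kappa-C\omega(t)}$. When $\omega(t)$ is below a small constant, this gives $t\varphi(t)/\int_0^t\varphi=1+\kappa+O(\omega(t))$. For the remaining $t$, all these quantities are of order one.

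For (iii), part (ii) gives the claim on $K_j$, together with $K_j(u)\asymp uf_j(u)$ and $\log K_j(u)\asymp\log u$ on $(0,1/2]$. The point $K_j^{-1}(1/2)$ is bounded away from $0$ and $1$. The other indices follow from the chain rule, using $g_{j+2}(t)=t\,(q_j/f_j)(K_j^{-1}(t))$ and $1-\gamma_{j+2}=(1-\gamma_j)/(1-b_j)$. Finally, $c_j=\chi_j(t_j)$, and $\chi_j$ is increasing on a fixed neighborhood of zero.
\end{proof}

\begin{lemma}\label{l:rep}
If $F_Y$ and $F_Z$ are continuous, $U$ has a density and $E|Q(U)|<\infty$, then almost surely
\[
\theta_0-\wh\theta=\int_0^1\{\wh K_1(S_1(v))-K_1(v)\}\,dQ(v).
\]
Moreover, $S_2(v)=1-S_1(1-v)$ unless $1-v$ is one of the $\xi_i$, and $|H_j(S_j(v))-G_j(v)|\le1/n_3$. In particular, \eqref{eq:rep} holds.
\end{lemma}

\begin{proof}
Almost surely, $\wh F_Y^{-1}(\wh F_Z(X_i))=Q(T_i)$, where $T_i$ is the order statistic of the $\xi$-sample with index $1\vee\lceil n_1H_1(U_i)\rceil$. We have $T_i\le v$ if and only if $G_1(v)>0$ and $H_1(U_i)\le G_1(v)$, that is, if and only if $U_i<S_1(v)$. The empirical cdf of the $T_i$ is thus $\wh K_1\circ S_1$. Integrating the identity $Q(u)-Q(u')=\int(\ind{u'\le v}-\ind{u\le v})\,dQ(v)$ gives the formula. The relation between $S_1$ and $S_2$ follows from $\lfloor n_3-x\rfloor+1=n_3+1-\lceil x\rceil$. The last bound follows from the definition of $\pi_j$. Splitting the integral at $1/2$ gives \eqref{eq:rep}.
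\end{proof}

\begin{lemma}\label{l:emp}
Whatever the dependence between the $\xi$-sample and the $\zeta$-sample:
\begin{enumerate}
\item $P(\cE)\to1$ as $B\to\infty$, uniformly in the sample sizes.
\item On $\cE$, $S_j(v)\lesssim v$ for all $v$. For $v\in[2B/N,1/2]$ other than the data points, $S_j(v)\gtrsim v$ and $1-S_j(v)\gtrsim1$.
\item For $v\in[2B/N,1/2]$,
\begin{align*}
E[\mathbf 1_\cE(S_j(v)-v)^2]&\lesssim v/N,\\
E[\mathbf 1_\cE|S_j(v)-v-G_j(v)+H_j(v)|]&\lesssim(v/N)^{1/2}(Nv)^{-1/6}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Uniform order statistics have the law of $(\Gamma_i/\Gamma_{n+1})_{i\le n}$, where the $\Gamma_i$ are sums of standard exponential variables. Almost surely, $0<\inf_i\Gamma_i/i\le\sup_i\Gamma_i/i<\infty$. This gives (i).

For (ii), drop $j$ and let $i=n_1G(v)$. If $i=0$, then $S(v)=0$ and, on $\cE$, $v<B/n_1\le2B/N$. If $i\ge1$, both $v$ and $S(v)$ are of order $i/n_1$ on $\cE$. The bound on $1-S_j(v)=S_{3-j}(1-v)$ follows from the lower bound in the other tail.

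For (iii), let $\mathbb H(u)=H(u)-u$. For any interval $T$ of length $w$,
\begin{equation}\label{eq:doob}
E\sup_{u,u'\in T}|\mathbb H(u)-\mathbb H(u')|^2\lesssim w/N .
\end{equation}
For $w\le1/2$, this follows from the stationarity of the increments and Doob's inequality for the martingale $\mathbb H(u)/(1-u)$. Longer intervals are split in two. By Lemma~\ref{l:rep}, with $S=S(v)$,
\[
S-v=G(v)-v-\mathbb H(S)+O(1/N).
\]
Since $S\lesssim v$ on $\cE$, \eqref{eq:doob} gives the first bound.

The same identity shows that $S-v-G(v)+H(v)=\mathbb H(v)-\mathbb H(S)+O(1/N)$. Let $w=v(Nv)^{-1/3}$. On $\{|S-v|\le w\}$, \eqref{eq:doob} bounds the $L^1$ norm of $\mathbb H(v)-\mathbb H(S)$ by a multiple of $(w/N)^{1/2}=(v/N)^{1/2}(Nv)^{-1/6}$. The event $\cE\cap\{|S-v|>w\}$ has probability $\lesssim(Nv)^{-1/3}$ by the first bound. As $E[\mathbf 1_\cE|\mathbb H(v)-\mathbb H(S)|^2]\lesssim v/N$, the Cauchy--Schwarz inequality gives the same order on that event.
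\end{proof}

\begin{lemma}\label{l:hardy}
Let $\varphi$ be bounded with compact support in $(0,1)$, and let $h(u)=\int_0^1(\ind{u\le t}-t)\varphi(t)\,dt$. Then $\int_0^1h^2\lesssim\int_0^1\{t(1-t)\varphi(t)\}^2dt$. Under Assumption~\ref{a:tail}, for large $N$, $\int_0^1h_N^2\asymp V_1(N)+V_2(N)$ and $\int_0^1\wt h_N^2\asymp V_3(N)+V_4(N)$.
\end{lemma}

\begin{proof}
By splitting $\varphi$ and reflecting, we may assume that it vanishes on $(1/2,1)$. Then $h$ is the centered version of $u\mapsto\int_u^1\varphi$, and Hardy's inequality gives $\int h^2\le4\int t^2\varphi^2$. For the lower bounds, write $\int h^2=\iint(s\wedge t-st)\varphi(s)\varphi(t)\,ds\,dt$, where now $\varphi\ge0$. In each tail, keep the pairs with $1/2\le s/t\le2$ and use Lemma~\ref{l:reg}(i).
\end{proof}

\begin{lemma}\label{l:atom}
Let $\Pi$ be a Poisson process with intensity $\Lambda$, and let $\Phi(\Pi)$ be a real random variable. Let $B_m$ be disjoint sets with $\Lambda(B_m)<\infty$ and $\Lambda(B_m)\to\infty$. Let $\Pi_m$ be $\Pi$ with one additional point, drawn independently from $\Lambda(\cdot\cap B_m)/\Lambda(B_m)$. If $P(\Phi(\Pi_m)=\Phi(\Pi))\to0$, then $\Phi(\Pi)$ has no atom.
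\end{lemma}

\begin{proof}
The law of $\Pi_m$ has density $\Pi(B_m)/\Lambda(B_m)$ with respect to that of $\Pi$, and this density tends to one in $L^1$. Fix $c\in\mathbb R$ and $\epsilon>0$, and let $D=\{\Phi=c\}$. By martingale convergence, there are $m_0$ and a set $D'$, depending only on the points outside $\bigcup_{m\ge m_0}B_m$, such that $P(\Pi\in D\triangle D')<\epsilon$. For $m\ge m_0$, $\Pi_m\in D'$ if and only if $\Pi\in D'$. Also, $P(\Pi_m\in D\triangle D')\le\epsilon+o(1)$. Hence
\[
P(\Phi(\Pi_m)=\Phi(\Pi))\ge P(\Pi\in D)-2\epsilon-o(1),
\]
and so $P(\Pi\in D)=0$.
\end{proof}

\end{document}
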